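\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Eight points in the real projective plane]{Deformation Classes of Eight-Point Configurations in the Real Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite subset of $\RP^2$ is typical if no line contains three of its points and no conic contains six. Such sets have been classified up to deformation when they have at most seven points. We settle the case of eight points: the signs of the line and conic determinants form a complete invariant, and there are exactly $1440$ deformation classes. We also prove that the eight-point sets whose blow-up is a del Pezzo surface form $2160$ classes, and that the intersections of two cubics in nine real points, no three collinear, form $240$ classes. No computer calculation is used.
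\end{abstract}
\maketitle

\begin{flushright}
\begin{minipage}{78mm}\footnotesize
{\it ``The reason why the seven stars are no more than seven is a pretty reason.''

``Because they are not eight?''}
\smallskip

{\bf William Shakespeare}, {\it King Lear}, I.5
\end{minipage}
\end{flushright}

\section{Introduction}

\subsection{Typical configurations}
A set of points in $\RP^2$ is called a {\it typical configuration} if no three of them lie on a line and no six on a conic. Its {\it deformation class} is its connected component in the space of typical configurations.

Segre's study of real cubic surfaces \cite{Seg} gives four classes of six points. For seven points, Sekiguchi \cite{Sek} obtained 14 combinatorial types from certain sets of ten roots in $E_7$. Finashin and Zabun \cite{FZ} proved that each of these types is a single deformation class. The components of the corresponding moduli spaces were studied further in \cite{EGPSY}.

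For eight points the known results are partial. Fiedler-Le Touz\'e \cite{FL} treated points in convex position and found 47 types. Fukui and Sekiguchi \cite{FS} carried out a computer enumeration based on the root system $E_8$. We know that work only at second hand (see \cite[\S1.2]{FZ}). As far as we recall, the ten-root diagram of Figure \ref{diagram} and the number 2160 of $S_8$-orbits of such diagrams originate there, while their correspondence with deformation classes was left conjectural. Our proofs do not depend on these enumerations.

A new feature of eight points is that the blow-up of a typical configuration need not be a del Pezzo surface. It is one exactly when no cubic through the eight points is singular at one of them, and then we call the configuration {\it general}. Let $\G$ be the space of ordered general configurations. The Weyl group $W=W(E_8)$ acts by Cremona transformations on $\M=\G/PGL_3(\R)$, the real moduli space of marked del Pezzo surfaces of degree 1. This action does not extend to all typical configurations.

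\subsection{The main results}\label{results}
Lift the points of an ordered typical configuration to vectors of $\R^3$. Every three points give a non-zero $3\times3$ determinant. Every six points give a non-zero $6\times6$ determinant, formed by the values of the quadratic monomials. Two ordered configurations have the same {\it type} if, for suitable lifts, all their corresponding determinants have equal signs. The type is clearly preserved by deformations.

\begin{theorem}\label{main}
\begin{enumerate}
\item Two ordered typical configurations of eight points are deformation equivalent if and only if they have the same type.
\item Unordered typical configurations of eight points form exactly $1440$ deformation classes.
\item A deformation of such a configuration to itself returns each point to its place. So there are $1440\cdot8!=58\,060\,800$ ordered classes.
\end{enumerate}
\end{theorem}

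By a {\it nonad} we mean a transversal intersection of two cubics that consists of nine real points, no three of them collinear. Nonads are the planar counterpart of the real Cayley octads classified in \cite{Fi}.

\begin{theorem}\label{second}
The group $W$ permutes the components of $\M$ transitively, and the stabilizer of a component is dihedral of order $8$. Up to deformations within the respective kind, there are exactly $2160$ unordered general configurations of eight points and exactly $240$ unordered nonads.
\end{theorem}

\subsection{Scheme of proof}
We move a configuration to a cuspidal cubic, where all the determinants split into roots of $E_8$. The signs of these roots single out a set $\Delta$ of ten pairs of roots. A surface with eight real automorphisms shows that $\Delta$ is a complete invariant of general configurations. Next we prove that two general configurations of the same type can be joined by crossing, one at a time, only the walls given by singular cubics. These crossings form a forest, so that the classes can be counted as its vertices minus its edges.

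\section{Preliminaries}

\subsection{The root system}
Put $T=\{t\in\R^9: t_1+\dots+t_9=0\}$. Let $L$ be the lattice of linear forms $r=m_1t_1+\dots+m_8t_8$ on $T$ for which all $m_i$ and the {\it degree} $d=\frac13\sum m_i$ are integers. With the product $(r,r')=\sum m_im_i'-dd'$ it is the lattice $E_8$. In terms of all nine variables,
$$\Big(\sum n_at_a,\sum n'_at_a\Big)=\sum n_an'_a-\frac19\sum n_a\sum n'_a .$$
The map $r\mapsto dh-\sum m_ie_i$ identifies $L$ with the orthogonal complement of the canonical class on the blow-up of eight points, reversing the sign of the product. Here $h$ is the class of a line and $e_i$ are the exceptional classes.

The 240 roots are $t_a-t_b$ and $\pm(t_a+t_b+t_c)$, with distinct indices. The roots of degrees 1 and 2 are the sums of three and of six among $t_1,\dots,t_8$. Those of degree 3 are the {\it cubic roots}
$$\rho_j=t_j-t_9,\qquad j=1,\dots,8 .$$
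Note that $(\rho_j,\rho_k)=1$ for $j\ne k$.

The group $W$ has order $696\,729\,600$ and acts on both $L$ and $T$. It contains the group $S_9$ that permutes the coordinates. The reflection in $\rho_j$ is the transposition $(j\,9)$, and $S_8\subset S_9$ denotes the stabilizer of the index 9. A point $t\in T$ is {\it regular} if no root vanishes at it.

\subsection{Points on a cuspidal cubic}
For $t\in T$, let $P(t)$ consist of the points $(1:t_i:t_i^3)$, $i=1,\dots,8$, of the cubic $x^2z=y^3$.

A root $r$ of degree $d>0$ and eight vectors in $\R^3$ define a square linear system on ternary forms of degree $d$. Namely, the form must vanish at the $i$-th vector if $m_i=1$, and its three partial derivatives must vanish there if $m_i=2$. Let $D_r$ be the determinant of this system. For $d=1,2$ we recover the determinants of Subsection \ref{results}, and a configuration is general if and only if all $D_r$ are non-zero. Reversing the $i$-th vector multiplies $D_r$ by $(-1)^{dm_i}$.

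For the vectors $(1,t_i,t_i^3)$ there is a classical factorization
\begin{equation}\label{factor}
D_r=c_r\,r(t)\prod_{1\le i<j\le8}(t_i-t_j)^{m_im_j},
\end{equation}
with constants $c_r\ne0$. Indeed, forms of degree $d$ restrict on the curve $(1,s,s^3)$ to the span of $1,s,\dots,s^{3d-2},s^{3d}$. The determinant of these monomials at $3d$ nodes is the Vandermonde determinant times the sum of the nodes. This proves \eqref{factor} for $d=1,2$.

For $d=3$, replace the three partial derivatives by the value, the derivative along the curve, and $\partial/\partial z$. This changes $D_r$ by a constant factor. The form $x^2z-y^3$ is annihilated by every row except $\partial/\partial z$, which takes the value 1 on it. The remaining minor is the same Vandermonde-type determinant with one double node, and \eqref{factor} follows.

So $P(t)$ is general if $t$ is regular, and it is typical if no root other than the $\pm\rho_j$ vanishes at $t$.

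For regular $t,t'$ and a root $r$, let $f_{t,t'}(r)\in\Z/2$ be $1$ if $r(t)r(t')<0$ and $0$ otherwise. Then $f_{t,t''}=f_{t,t'}+f_{t',t''}$. Call a function on the roots {\it quadratic} if it is the reduction modulo 2 of an integer-valued quadratic form on $L$. For $J\subset\{1,\dots,8\}$, let $1_J$ be the indicator function of $\{\pm\rho_j:j\in J\}$.

\begin{lemma}\label{quadratic}
Let $t$ and $t'$ be regular.
\begin{enumerate}
\item If $P(t)$ and $P(t')$ have the same type, then $f_{t,t'}+1_J$ is quadratic for some $J$.
\item If they lie in the same component of $\G$, then $f_{t,t'}$ is quadratic.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the two values of $D_r$ have equal signs after the $i$-th vector of $P(t')$ is multiplied by $(-1)^{a_i}$, $i=1,\dots,8$. By \eqref{factor}, this means that
$$f_{t,t'}(r)=\sum_{i<j}f_{t,t'}(t_i-t_j)\,m_im_j+d\sum_i a_im_i .$$
The right-hand side is a quadratic function of $r$, and for roots of degree 0 the equality is automatic. In case (1), one choice of the $a_i$ serves all roots of degrees 1 and 2. In case (2), lifting a path to $\R^3$ gives a choice that also serves degree 3.
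\end{proof}

\subsection{The Cremona action and nonads}\label{cremona}
The group $PGL_3(\R)$ is connected, so $\G$ and $\M$ have the same components. An element $w\in W$ acts on $\M$ by changing the marking of the blown-up surface and contracting the new eight exceptional curves, see \cite{DO}.

This action sends the class of $P(t)$ to that of $P(wt)$. Indeed, the cuspidal cubic lifts to an anticanonical curve $E$, which remains a cuspidal cubic after any such contraction. The restriction homomorphism $L\to\operatorname{Pic}^0(E)$ is, up to a scalar, the evaluation at $t$, and proportional values of $t$ give projectively equivalent configurations.

Forgetting the last point identifies the space of ordered nonads with $\G$. This follows from the Cayley--Bacharach theorem. Any eight of the nine points determine the pencil of cubics, and six points lie on a conic if and only if the other three are collinear. Transversality means that no member of the pencil is singular at a base point. The ninth base point for $P(t)$ is $(1:t_9:t_9^3)$. Hence renumbering this nonad by $\sigma\in S_9$ gives the nonad of $P(\sigma t)$.

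\subsection{Dominant frames}\label{frames}
We need the signs of the cross-ratios attached to subsystems of type $D_4$ (cf.\ \cite{HKT}). Such a subsystem $D$ consists of 24 roots $\pm\eta_a\pm\eta_b$, where $\eta_1,\dots,\eta_4\in L\otimes\R$ are orthonormal. It is the union of three {\it frames}, each made of four mutually orthogonal pairs of opposite roots. Up to sign, these roots are the linear factors of
\begin{gather*}
u_1=(\eta_1^2-\eta_2^2)(\eta_3^2-\eta_4^2),\qquad
u_2=(\eta_1^2-\eta_3^2)(\eta_4^2-\eta_2^2),\\
u_3=(\eta_1^2-\eta_4^2)(\eta_2^2-\eta_3^2).
\end{gather*}
We have $u_1+u_2+u_3=0$. Thus, at a regular point $t$, the $u_k$ of greatest absolute value is opposite in sign to the other two. We call its frame {\it dominant} at $t$, and put
$$\Delta(t)=\{\text{roots that belong to no dominant frame at }t\}.$$
Clearly $\Delta(wt)=w\Delta(t)$ for $w\in W$. A frame contains at most one cubic root, since no two cubic roots are orthogonal.

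\begin{lemma}\label{signs}
Suppose that $f_{t,t'}+1_J$ is quadratic. Then, up to a common change of sign, passing from $t$ to $t'$ reverses the signs of exactly those $u_k$ whose frames contain some $\rho_j$ with $j\in J$. In particular, if $f_{t,t'}$ is quadratic, then $\Delta(t)=\Delta(t')$.
\end{lemma}

\begin{proof}
By the parallelogram law, the sum of a quadratic form $\Phi$ over the four factors of $u_k$ equals $2\sum_a\Phi(\eta_a)$, which does not depend on $k$.
\end{proof}

The 56 roots $\beta$ with $(\beta,r)=1$ form 28 pairs $\{\beta,r-\beta\}$, called the {\it splittings} of the root $r$. A subsystem $D\ni r$ contains four of them, which we call a {\it tetrad}. For $r=\eta_1+\eta_2$ these are $\{\eta_1\pm\eta_a,\eta_2\mp\eta_a\}$, $a=3,4$.

Four distinct splittings form a tetrad if and only if they have representatives with
\begin{equation}\label{tetrad}
\beta_1+\beta_2+\beta_3+\beta_4=2r .
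\end{equation}
In one direction, take $\eta_1\pm\eta_3$ and $\eta_2\pm\eta_4$. Conversely, roots from distinct splittings have product 0 or 1, so squaring \eqref{tetrad} shows that the $\beta_a$ are orthogonal. Then the roots $\pm\beta_a$ and $\frac12(\pm\beta_1\pm\dots\pm\beta_4)$ form the required subsystem.

A splitting is {\it coherent} at $t$ if its two roots have the same sign there.

\begin{lemma}\label{parity}
A root $r\in D$ lies in the dominant frame of $D$ if and only if its tetrad in $D$ contains an odd number of coherent splittings.
\end{lemma}

\begin{proof}
We may assume that $r=\eta_1+\eta_2$. The product of the eight roots of the tetrad is $-u_2u_3$. It is negative exactly when the first frame is dominant.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

\subsection{The ten roots}
Take $r=\rho_j$ and $I=\{1,\dots,8\}\sm\{j\}$. The splittings of $r$ are
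$$[k]=\{t_j-t_k,\ \rho_k\},\qquad [kl]=\{t_j+t_k+t_l,\ -t_9-t_k-t_l\},\qquad k\ne l\in I.$$
By \eqref{tetrad}, the following are tetrads, where different letters stand for different elements of $I$:
\begin{enumerate}
\item[(A)] $[kl],[lm],[mn],[nk]$;
\item[(B)] $[k]$ and the three splittings given by a partition of $I\sm\{k\}$ into pairs;
\item[(C)] $[k],[l],[km],[lm]$.
\end{enumerate}
The cubic roots in the corresponding subsystems are exactly $\rho_j$ in case (A), $\rho_j,\rho_k$ in case (B), and $\rho_j,\rho_k,\rho_l$ in case (C).

\begin{lemma}\label{code}
Let $s$ be a $\Z/2$-valued function on the splittings of $r=\rho_j$ that has zero sum on every tetrad {\rm(A)}. Then there exist $c\in\Z/2$, a subset $I_j\subset I$, and a vector $\alpha$ which is either $0$ or a root orthogonal to $r$, such that the equality
\begin{equation}\label{affine}
s\{\beta,r-\beta\}=c+(\beta,\alpha)\pmod2
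\end{equation}
fails precisely for the splittings $[k]$, $k\in I_j$. The sum of $s$ over the tetrad of any subsystem $D\ni r$ is the parity of the number of $k\in I_j$ with $\rho_k\in D$.
\end{lemma}

\begin{proof}
View the $[kl]$ as the edges of the complete graph on $I$. Since $s$ has zero sum on 4-cycles, its sums over two triangles with a common edge are equal. Hence all triangles have the same sum $c'$, and $s+c'$ is a coboundary. That is, $s[kl]=c'+|\{k,l\}\cap A|$ for some $A\subset I$. Passing to the complement, we may assume that $|A|\le3$. For $A=\varnothing$, $\{a\}$, $\{a,b\}$, $\{a,b,e\}$ take respectively
$$\alpha=0,\qquad t_j+t_9+t_a,\qquad t_a-t_b,\qquad t_a+t_b+t_e .$$
Then \eqref{affine} holds for all $[kl]$ with a suitable $c$, and this defines $I_j$. The last assertion holds because, by \eqref{tetrad}, the right-hand side of \eqref{affine} has zero sum on every tetrad.
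\end{proof}

A regular point $t$ defines positive roots, and hence simple roots $\alpha_1,\dots,\alpha_8$. In suitable orthonormal coordinates the roots are $\pm\e_a\pm\e_b$ and the vectors $\frac12\sum\pm\e_a$ with an even number of minus signs, and
\begin{equation}\label{bourbaki}
\begin{gathered}
\alpha_1=\tfrac12(\e_1-\e_2-\dots-\e_7+\e_8),\qquad \alpha_2=\e_1+\e_2,\\
\alpha_a=\e_{a-1}-\e_{a-2}\quad(3\le a\le8).
\end{gathered}
\end{equation}
The highest root is $\theta=\e_8+\e_7$. The highest root of the subsystem $E_7$ spanned by $\alpha_1,\dots,\alpha_7$ is $\theta'=\e_8-\e_7$.

\begin{proposition}\label{ten}
$\Delta(t)=\pm\{\alpha_1,\dots,\alpha_8,\theta,\theta'\}$.
\end{proposition}

\begin{proof}
Let $r$ be a positive root, and let $s$ be the indicator function of its coherent splittings. All roots are $W$-equivalent, so Lemmas \ref{parity} and \ref{code} apply to $r$. They show that $r\in\Delta(t)$ if and only if $s$ has the form \eqref{affine} on all splittings: the tetrads (B) force the exceptional set to be empty.

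If $\alpha=0$, then either no splitting is coherent or all are. The first alternative characterizes the simple roots. The second says that $r$ has non-negative product with every positive root, that is, $r=\theta$.

Now let $\alpha$ be a root, which we may take positive. The group $W$ is transitive on ordered pairs of orthogonal roots. So we can choose coordinates, with the roots as listed above, in which $r=\e_8-\e_7$ and $\alpha=\e_8+\e_7$. Put $y_a=\e_a(t)$, so that $y_8>|y_7|$. Using $W(D_6)$, arrange that $|y_1|<y_2<\dots<y_6$.

The twelve splittings with $(\beta,\alpha)$ odd are $\{\e_8-\eta,\eta-\e_7\}$, where $\eta=\pm\e_a$, $a\le6$. Such a splitting is coherent when $y_7<\eta(t)<y_8$. The other sixteen are $\{\frac12(r\pm\sigma)\}$, where $\sigma=\sum_{a\le6}\pm\e_a$ has an odd number of minus signs. Such a splitting is coherent when $|\sigma(t)|<y_8-y_7$. By \eqref{affine}, the coherent splittings form exactly one of these two families.

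If the twelve are coherent, then $y_8-y_7>2y_6$. But
$$0<-y_1+y_2-y_3+y_4-y_5+y_6<2y_6,$$
so one of the sixteen is coherent too, a contradiction.

Hence the sixteen are coherent and the twelve are not. In particular,
$$y_8-y_7>-y_1+y_2+\dots+y_6>y_3+y_4+y_5+y_6 .$$
The interval $(y_7,y_8)$ contains none of the numbers $\pm y_1,\dots,\pm y_6$, and it is longer than any gap between consecutive ones. As $y_8>0$, we get $y_7>y_6$. Thus all eight roots \eqref{bourbaki} are positive at $t$. They are therefore the simple roots, and $r=\theta'$.

Conversely, if the roots \eqref{bourbaki} are positive, then $y_7>y_6$ and $|\sigma(t)|\le -y_1+y_2+\dots+y_6<y_8-y_7$ for all $\sigma$. So exactly the sixteen splittings of $\theta'$ are coherent, and $\theta'\in\Delta(t)$.
\end{proof}

Joining the non-orthogonal pairs in $\Delta(t)$, we get the graph in Figure \ref{diagram}. It has four automorphisms, and every vertex can be taken to a simple root by one of them. It is bipartite with parts of sizes 4 and 6, so each automorphism preserves the parts. Its only cycle is the octagon. The roots of the octagon are linearly independent, because $\alpha_2$ occurs in $\theta'$ with a non-zero coefficient.

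\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.7]
\node (a2) at (0,0) {$\alpha_2$};
\node (a4) at (1,0) {$\alpha_4$};
\node (a5) at (2,1) {$\alpha_5$};
\node (a6) at (3,1) {$\alpha_6$};
\node (a7) at (4,1) {$\alpha_7$};
\node (a8) at (5,0) {$\alpha_8$};
\node (h) at (6,0) {$\theta$};
\node (a3) at (2,-1) {$\alpha_3$};
\node (a1) at (3,-1) {$\alpha_1$};
\node (g) at (4,-1) {$\theta'$};
\draw (a2)--(a4)--(a5)--(a6)--(a7)--(a8)--(h);
\draw (a4)--(a3)--(a1)--(g)--(a8);
\end{tikzpicture}
\caption{The graph of $\Delta(t)$}\label{diagram}
\end{figure}

Let $H(t)\subset W$ be the stabilizer of $\Delta(t)$. An element of $H(t)$ that fixes every vertex is $\pm1$, since the graph is connected and its roots span $L$. Therefore
\begin{equation}\label{bound}
|H(t)|\le8,
\end{equation}
and in the case of equality $H(t)$ induces all the automorphisms of the graph.

\subsection{General configurations}

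\begin{lemma}\label{reduction}
Every component of $\G$ contains a configuration $P(t)$ with $t$ regular.
\end{lemma}

\begin{proof}
Choose a configuration in the component whose pencil of cubics meets the discriminant transversally. The blow-up of $\RP^2$ at the nine base points has Euler characteristic $-8$, so it is not a bundle over the circle. Hence the pencil has a real singular member (this is Kharlamov's argument, see \cite{DK}). The discriminant changes sign there, so the pencil contains a smooth cubic $E$ with connected real part.

Identify $E(\R)$ with $\R/\Z$, taking a flex as the origin. Lift the eight points to numbers $\tau_1,\dots,\tau_8$, which define a point $\tau\in T$. By the group law, the configuration is general if and only if $r(\tau)\notin\Z$ for all roots $r$. For $r=\rho_j$ this condition says that the ninth base point differs from the $j$-th one.

We may thus move $\tau$ within its alcove of the affine Weyl group. Every alcove has a vertex $\tau^0$ at which all roots, and hence all elements of $L$, take integer values. As $t_i-t_j$ and $3t_i$ belong to $L$, all eight points merge into one flex at $\tau^0$. Move $\tau$ to $\tau^0+\delta t$, where $t=\tau-\tau^0$ is regular and $\delta>0$ is small.

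In suitable affine coordinates at this flex, $E$ is given by $y=s+O(s^2)$, $z=s^3+O(s^4)$, where $s$ is the local group parameter. After the transformation $(y,z)\mapsto(y/\delta,z/\delta^3)$, our configuration tends to $P(t)$ as $\delta\to0$. Since $\G$ is open and $PGL_3(\R)$ is connected, $P(t)$ lies in the given component.
\end{proof}

\begin{lemma}\label{symmetric}
Some point of $\M$ is fixed by a dihedral subgroup of $W$ of order $8$.
\end{lemma}

\begin{proof}
Put $q=x^2+y^2$ and $u=x^4-6x^2y^2+y^4$. For small $\gamma>0$ consider the surface
$$X:\quad w^2=z^3+3qz^2-uz+\gamma q^3$$
in $\mathbb P(1,1,2,3)$, with its pencil of curves $(x:y)=\text{const}$. The surface is smooth at the base point $x=y=0$. The two curves with $q=0$ are smooth, since $u\ne0$ on them. Elsewhere we can put $(x,y)=(\cos\varphi,\sin\varphi)$ with $\varphi$ complex, and the equation becomes
$$w^2=z^3+3z^2-z\cos4\varphi+\gamma .$$
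At a singular point we would have $w=0$, hence $z\ne0$, hence $\cos4\varphi=\pm1$. But $z^3+3z^2\mp z+\gamma$ has simple roots. So $X$ is smooth, and is a del Pezzo surface of degree 1 \cite[Ch.~8]{D}.

A real curve of the pencil is singular when $\cos4\varphi$ is a critical value of $z^2+3z+\gamma/z$. One critical value is close to $-9/4$, and the other two are asymptotic to $\pm2\sqrt{3\gamma}$. This gives eight values of $\varphi\in[0,\pi)$. Each of these curves has the form $w^2=(z-z_0)^2(z-z_1)$, with $z_0$ close to $0$ and $z_1$ close to $-3$. Its real part is a wedge of two circles. Taking the base point into account, we get $\chi(X(\R))=-8+1=-7$.

By the Lefschetz formula, $\chi(X(\R))$ is $2$ minus the trace of the Galois involution on $\operatorname{Pic}X_{\mathbb C}\cong\Z^9$. So this involution is trivial and all exceptional curves are real. Thus $X$ is the blow-up of a general configuration of eight real points.

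The signed permutations of $x,y$ form a dihedral group of order 8 that acts faithfully on $X$ by real automorphisms. It also acts faithfully on the Picard group, because a projective transformation fixing our eight points is the identity. Its image in $W$ fixes the point of $\M$ given by $X$ and a marking.
\end{proof}

Let $\DD$ be the collection of all sets $\Delta(t)$. It is a single $W$-orbit.

\begin{proposition}\label{general}
For regular $t,t'$, the configurations $P(t)$ and $P(t')$ lie in the same component of $\G$ if and only if $\Delta(t)=\Delta(t')$. This gives a $W$-equivariant bijection between the components of $\G$ and $\DD$. The group $H(t)$ is dihedral of order $8$.
\end{proposition}

\begin{proof}
The component of $P(t)$ depends only on the Weyl chamber of $t$. So, by Lemma \ref{reduction} and Subsection \ref{cremona}, $W$ acts transitively on the components. By Lemmas \ref{quadratic}(2) and \ref{signs}, the component of $P(t)$ determines $\Delta(t)$. Hence its stabilizer lies in $H(t)$. This stabilizer contains a conjugate of the group from Lemma \ref{symmetric}. By \eqref{bound}, the three groups coincide.
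\end{proof}

\subsection{Crossing the cubic walls}
Make $\DD$ into a graph by joining $\Delta$ with $(j\,9)\Delta$ whenever $\rho_j\in\Delta$.

\begin{lemma}\label{cross}
If $\rho_j\in\Delta(t)$, then there is a regular $t^*$ such that $\Delta(t^*)=(j\,9)\Delta(t)$, the function $f_{t,t^*}+1_{\{j\}}$ is quadratic, and $P(t)$ is joined to $P(t^*)$ through typical configurations.
\end{lemma}

\begin{proof}
By Proposition \ref{general}, $H(t)$ induces all the automorphisms of the graph in Figure \ref{diagram}. So there is $g\in H(t)$ such that one of $\pm\rho_j$ is a simple root for $gt$. Then $P(t)$ and $P(gt)$ lie in one component of $\G$, and $f_{t,gt}$ is quadratic. Put $t^*=(j\,9)gt$. On the segment from $gt$ to $t^*$ no root vanishes except $\pm\rho_j$. Hence $f_{gt,t^*}=1_{\{j\}}$, and by \eqref{factor} the segment gives a path of typical configurations.
\end{proof}

The next lemma shows that one of the cubic walls separating two configurations of the same type is always within reach.

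\begin{lemma}\label{wall}
If $f_{t,t'}+1_J$ is quadratic and $J\ne\varnothing$, then $\rho_j\in\Delta(t)$ for some $j\in J$.
\end{lemma}

\begin{proof}
Call a frame {\it marked} if it contains some $\rho_j$ with $j\in J$. Dominance and coherence will refer to $t$. The three values $u_k(t')$ cannot have the same sign, so Lemma \ref{signs} gives two rules for every subsystem of type $D_4$:
\begin{enumerate}
\item[(i)] if exactly one frame is marked, it is not dominant;
\item[(ii)] if exactly two frames are marked, one of them is dominant.
\end{enumerate}

Let $j\in J$. By (i) and Lemma \ref{parity}, every tetrad (A) of $\rho_j$ has an even number of coherent splittings. So Lemma \ref{code} provides a set $I_j$ with the following property:
\begin{enumerate}
\item[$(*)$] $\rho_j$ is in the dominant frame of a subsystem $D\ni\rho_j$ if and only if $D$ contains an odd number of roots $\rho_k$ with $k\in I_j$.
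\end{enumerate}

For $k\ne j$, a tetrad (B) gives a subsystem whose only cubic roots are $\rho_j$ and $\rho_k$. If $k\notin J$, then (i) and $(*)$ show that $k\notin I_j$. If $k\in J$, then (ii) and $(*)$ show that exactly one of the relations $k\in I_j$, $j\in I_k$ holds. Thus $I_j\subset J$, and the arrows $j\to k$ for $k\in I_j$ form a tournament on $J$.

This tournament has no cyclic triangle $j,k,l$. Otherwise, by $(*)$, all three frames of the subsystem given by a tetrad (C) would be dominant. So the tournament is transitive, and $I_j=\varnothing$ for some $j\in J$. By $(*)$, this means that $\rho_j\in\Delta(t)$.
\end{proof}

\begin{proposition}\label{typical}
For regular $t,t'$ the following conditions are equivalent:
\begin{enumerate}
\item $P(t)$ and $P(t')$ are joined through typical configurations;
\item $P(t)$ and $P(t')$ have the same type;
\item $\Delta(t)$ and $\Delta(t')$ lie in one component of the graph $\DD$.
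\end{enumerate}
\end{proposition}

\begin{proof}
It is clear that (1) implies (2). Lemma \ref{cross} and Proposition \ref{general} show that (3) implies (1).

Assume (2). By Lemma \ref{quadratic}, $f_{t,t'}+1_J$ is quadratic for some $J$, and we deduce (3) from this by induction on $|J|$. If $J$ is empty, then $\Delta(t)=\Delta(t')$ by Lemma \ref{signs}. Otherwise take $j$ from Lemma \ref{wall} and $t^*$ from Lemma \ref{cross}. Then $\Delta(t^*)$ is adjacent to $\Delta(t)$, and $f_{t^*,t'}+1_{J\sm\{j\}}$ is quadratic.
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{free}
The group $S_9$ acts freely on the set $\DD$.
\end{lemma}

\begin{proof}
The stabilizers in $W$ have order 8, so it suffices to show that no involution $\sigma\in S_9$ preserves a set $\Delta\in\DD$. Suppose that one does. The function $v\mapsto(v,\sigma v)\bmod2$ is additive on $L$. It vanishes on $\Delta$, because $\sigma$ preserves the two parts of the graph in Figure \ref{diagram}. So it vanishes on $L$. On the other hand, $\sigma$ interchanges some indices $a,b$ and, as 9 is odd, fixes an index $c$. For $v=t_a-t_c$ we get $(v,\sigma v)=1$, a contradiction.
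\end{proof}

\begin{lemma}\label{forest}
The graph $\DD$ is a forest, and $S_8$ acts freely on the set of its components.
\end{lemma}

\begin{proof}
For $\Delta\in\DD$, let $\Gamma$ be the graph on $\{1,\dots,9\}$ with an edge $ab$ whenever $t_a-t_b\in\Delta$. A cycle in $\Gamma$ would give a cycle in Figure \ref{diagram} made of linearly dependent roots. There is no such cycle, so $\Gamma$ is a forest.

Consider a walk of length $n>0$ in $\DD$ that starts at $\Delta$ and has no backtracking. Its vertices are $\sigma_k\Delta$, where $\sigma_0=1$, $\sigma_k=(j_k\,9)\sigma_{k-1}$, $\rho_{j_k}\in\sigma_{k-1}\Delta$ and $j_{k+1}\ne j_k$. Put $a_k=\sigma_k^{-1}(9)=\sigma_{k-1}^{-1}(j_k)$. Then $a_{k-1}a_k$ is an edge of $\Gamma$, and
$$a_{k+1}=\sigma_k^{-1}(j_{k+1})\ne\sigma_k^{-1}(j_k)=a_{k-1}.$$
So $a_0,\dots,a_n$ is a walk without backtracking in a forest, and $a_n\ne a_0=9$. Thus $\sigma_n\notin S_8$. By Lemma \ref{free}, the end $\sigma_n\Delta$ of the walk is not in the orbit $S_8\Delta$.

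In particular, the walk is not closed, so $\DD$ has no cycles. Moreover, if $\pi\in S_8$ preserves the component of $\Delta$, then $\pi\Delta=\Delta$, and hence $\pi=1$.
\end{proof}

By Proposition \ref{general}, $W$ acts transitively on the components of $\M$ with dihedral stabilizers, and the number of components is
$$N=|\DD|=|W|/8=87\,091\,200 .$$
By Subsection \ref{cremona}, the classes of unordered general configurations and of unordered nonads are the orbits of $S_8$ and of $S_9$ on $\DD$. By Lemma \ref{free}, their numbers are $N/8!=2160$ and $N/9!=240$. This proves Theorem \ref{second}.

General configurations are dense among typical ones. So, by Lemma \ref{reduction}, every ordered typical configuration can be deformed to some $P(t)$ with $t$ regular. Proposition \ref{typical} then gives Theorem \ref{main}(1), and identifies the ordered classes with the components of $\DD$.

Each $\Delta$ contains 10 of the 120 pairs of opposite roots, and $W$ is transitive on these pairs. Hence each of the eight cubic roots belongs to $N/12$ of the sets $\Delta$. The graph $\DD$ therefore has $\frac12\cdot8\cdot N/12=N/3$ edges; there are no loops or multiple edges by Lemma \ref{free}. By Lemma \ref{forest} it has
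$$N-N/3=58\,060\,800=1440\cdot8!$$
components, which $S_8$ permutes freely. This proves parts (2) and (3) of Theorem \ref{main}. \qed

\section{Concluding remarks}

\subsection{Types and positions with respect to conics}
The signs of the $3\times3$ determinants, up to the choice of lifts, form the oriented matroid of the configuration up to reorientation. Now view a $6\times6$ determinant as a quadratic form in its last vector. Its discriminant is a constant multiple of the product of the ten $3\times3$ determinants of the other five vectors. Hence, once the oriented matroid is fixed, the type records exactly which points lie inside each conic through five others. In particular, the 47 lists of \cite{FL} are those of our 1440 classes that consist of points in convex position.

\subsection{Representatives of the classes}
Let $t^\circ\in T$ be the point at which the roots of some fixed basis of $E_8$ all take the value 1. By Lemma \ref{reduction}, every class in Theorems \ref{main} and \ref{second} contains one of the configurations $P(wt^\circ)$, $w\in W$, or its nonad. The classes of general configurations and of nonads are indexed by the double cosets $S_8\backslash W/H(t^\circ)$ and $S_9\backslash W/H(t^\circ)$. The proof of Lemma \ref{forest} also describes the 1440 typical classes: each is given by a class of nonads together with a component of its forest $\Gamma$, namely the one containing the point to be dropped.

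\end{document}
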